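\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\op}[1]{\textit{#1}}

\title{Fully-Functional Dynamic Trees\\ with Superpolylogarithmically Small Overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Navarro and Sadakane showed that an ordinal tree of $n$ nodes can be maintained under node insertions and deletions in $2n+O(n\log\log n/\log n)$ bits, with most operations taking the optimal time $O(\log n/\log\log n)$. Tsur later brought further queries down to this time, and Li, Liang, Yu and Zhou lowered the redundancy to $O(n(\log\log n)^9/\log^2 n)$. We give a Las Vegas structure that matches all of these running times and occupies
\[
2n+O\bigl(n/2^{\sqrt{\log n/\log\log n}}\bigr)
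\]
bits. Its redundancy is thus $o(n/\log^c n)$ for every constant $c$. Space and query times are worst-case, and update times hold with high probability. The same redundancy is achieved for bit vectors with rank, select, insertions and deletions.

We also prove that, with any amount of space, updates together with any one of \op{degree}, \op{child} and \op{child\_rank} require $\Omega(\log n)$ time per operation. This gives a negative answer to the question of Navarro and Sadakane of whether all their operations can run in $O(\log n/\log\log n)$ time.
\end{abstract}

\section{Introduction}

An ordinal tree is a rooted tree with an order on the children of each node. Identifying one with $n$ nodes takes $2n-\Theta(\log n)$ bits,\footnote{Logarithms are binary. Throughout the introduction, $\tau=\log n/\log\log n$.} and its sequence of balanced parentheses takes $2n$. A succinct representation answers queries quickly while using few bits beyond these $2n$. The additional bits are its \emph{redundancy}.

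Navarro and Sadakane~\cite{NS} proved two main theorems on the operations of Table~\ref{tab:ops}. For static trees they obtained constant time with redundancy $O(n/\log^c n)$, for any constant $c$. As they note, this is optimal for several operations by the lower bound of P\v{a}tra\c{s}cu and Viola~\cite{PV}. For dynamic trees they obtained redundancy $O(n/\tau)$ and time $O(\tau)$ for most operations. That time is necessary already for updates and basic navigation~\cite{CHLS}. They asked whether their dynamic redundancy is optimal, and whether time $O(\tau)$ is possible for all the operations.

Both questions have seen progress. Li, Liang, Yu and Zhou~\cite{LLYZ} reduced the redundancy to $O(n(\log\log n)^9/\log^2 n)$, which is the best bound we know of. Tsur~\cite{Tsur} reached time $O(\tau)$ for level ancestors and related queries, and also for \op{degree} if updates may take $O(\log n)$ time.

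There is a reason for the space to stall near $n/\log^2 n$. An insertion shifts the bits that follow it, and in time $O(\tau)$ one can shift only $O(\tau\log n)$ bits. So the sequence is cut into segments of at most that length. If the positions of the cuts depend on the history of updates, then each cut costs bits that say nothing about the tree.

\subsection{Our contributions}

\paragraph{\em Dynamic succinct trees.}
Our main result removes this obstacle.

\begin{theorem}\label{th:main}
On a word RAM with $\Theta(\log n)$-bit words, a dynamic ordinal tree with $n$ nodes can be stored in $2n+O(n/2^{\sqrt{\log n/\log\log n}})$ bits, with the operation times of either variant in Table~\ref{tab:ops}. The answers are always correct, and the space and query bounds always hold. For any sequence of updates, each update meets its bound in expectation, and also with probability $1-n^{-\omega(1)}$.
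\end{theorem}

No bound is amortized. The structures of~\cite{NS,Tsur} are deterministic, while ours uses random bits, of which the updates must be independent. The updates may depend on the answers to earlier queries, since those are determined by the tree.

\begin{table}[t]
\centering\small
\begin{tabular}{p{8.3cm}|c|c}
operations & variant 1 & variant 2\\ \hline
\op{inspect}, \op{findclose}, \op{findopen}, \op{enclose}, \op{rank}, \op{select}, \op{rmqi}, \op{RMQi} & $O(\tau)$ & $O(\tau)$\\
rank and select in preorder, postorder, inorder and leaf order; \op{lmost\_leaf}, \op{rmost\_leaf} & $O(\tau)$ & $O(\tau)$\\
\op{isleaf}, \op{isancestor}, \op{depth}, \op{parent}, first/last child, next/previous sibling, \op{subtree\_size}, \op{lca}, \op{deepest\_node}, \op{height} & $O(\tau)$ & $O(\tau)$\\
\op{level\_ancestor}, \op{level\_next/prev}, \op{level\_lmost/rmost} & $O(\tau)$ & $O(\tau)$\\ \hline
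\op{degree} & $O(\tau+q\tau/2^{\sqrt\tau})$ & $O(\tau)$\\
\op{child}, \op{child\_rank} & $O(\tau+q\tau/2^{\sqrt\tau})$ & $O(\log n)$\\
\op{insert}, \op{delete} & $O(\tau)$ & $O(\log n)$
\end{tabular}
\caption{The operations of~\cite[Table 1]{NS} and our times. Here $q$ is the degree or the child rank involved. In variant 1 of~\cite{NS}, the bounds that depend on $q$ are $O(q\tau)$.}
\label{tab:ops}
\end{table}

\paragraph{\em A lower bound.}
Variant 1 performs every operation in time $O(\tau)$ if all degrees are at most $2^{\sqrt\tau}$. On general trees this is impossible.

\begin{theorem}\label{th:lower}
Consider a cell-probe structure with $\Theta(\log n)$-bit cells for trees of at most $n$ nodes. It may use any space, amortization and Las Vegas randomization. Suppose \op{insert} and \op{delete} take time $t_u$. If \op{degree} takes time $t_q$, then $t_u+t_q=\Omega(\log n)$. If \op{child} or \op{child\_rank} takes time $t_q$, then
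\[
t_q\log(2+t_u/t_q)=\Omega(\log n)\quad\text{and}\quad t_u\log(2+t_q/t_u)=\Omega(\log n).
\]
\end{theorem}

Hence in variant 2 neither \op{child}, nor \op{child\_rank}, nor the pair of updates can be made asymptotically faster while the other bounds are kept.

\paragraph{\em Byproducts.}
The representation does not need the parentheses to be balanced.

\begin{corollary}\label{cor:bits}
A bit vector of length $n$ can be stored in $n+O(n/2^{\sqrt{\log n/\log\log n}})$ bits, supporting access, rank, select, and insertion and deletion of bits in time $O(\log n/\log\log n)$, with the guarantees of Theorem~\ref{th:main}.
\end{corollary}

\paragraph{\em Techniques.}
We cut a string at the first occurrence of a short random word inside a central window. Such a cut is a function of the string, so it carries no information, and an update rarely disturbs it. If the word is absent, as it may well be in a repetitive string, we allow \emph{any} cut in the window. So few strings enjoy this freedom that it costs almost no space, and it keeps the tree balanced and stable on every input. We then encode a range min-max tree of this shape so that the memory of a node depends only on the length of its string.

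\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects tools and earlier ideas, and Section~\ref{sec:concepts} reduces the queries to four primitives. Section~\ref{sec:small}, the core of the paper, handles short sequences. Section~\ref{sec:large} completes the proof of Theorem~\ref{th:main}, and Section~\ref{sec:lower} proves Theorem~\ref{th:lower}. Section~\ref{sec:concl} discusses limitations.

\section{Preliminaries}\label{sec:prelim}

\subsection{Model and basic tools}

Our RAM has multiplication and a source of random words, and it can allocate and free memory. We use two known structures.
\begin{itemize}
\item A \emph{resizable array} of $t$ words takes $t+O(\sqrt t)$ words. It supports access, and growing or shrinking by one word at its end, in constant worst-case time~\cite{BCDMS}.
\item A \emph{fusion node} on $k=O(\log^{1/6}n)$ keys takes $O(k)$ words, is built in $O(k^4)$ time, and finds predecessors and successors in constant time~\cite{FW}.
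\end{itemize}
Any easily computed function of $o(\log n)$ bits is evaluated in constant time with a table of size $n^{o(1)}$.

Rebuilding is scheduled with the following lemma of Levcopoulos and Overmars~\cite{LO} and Dietz and Sleator~\cite{DS}.

\begin{lemma}\label{lem:cups}
At most $N$ counters exist at any time, and each is created with value zero. In each round the counters are increased by at most $c$ in total, and then a largest one is reset to zero. Counters may also be created, reset or destroyed at any moment. Then no counter ever exceeds $c(2+\ln N)$.
\end{lemma}

\begin{proof}
Pad with zeros to $N$ counters, and let $a_j$ be the average of the $j$ largest at the end of a round. One round later, the corresponding average is at most $a_{j+1}+c/(j+1)$ if $j<N$, and at most $(a_N+c/N)(1-1/N)$ if $j=N$. By induction $a_j\le c(1+\sum_{i=j+1}^N 1/i)$. During a round the maximum is at most $a_1+c$.
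\end{proof}

\subsection{Dynamic succinct trees}

A tree is given by its parentheses sequence $P$, where $1$ opens and $0$ closes. A node is named by the position of its opening parenthesis. Operation \op{insert} adds a matching pair at two given positions, so the new node may adopt any interval of consecutive siblings. Operation \op{delete} removes a matching pair. We call the insertion or deletion of one bit an \emph{edit}; a tree update consists of two edits.

\subsection{Structures with small redundancy}

P\v{a}tra\c{s}cu~\cite{Pat} encodes a static augmented tree by giving each node some memory and a small \emph{spill}, which is passed on to its parent. Li et al.~\cite{LLYZ} make this dynamic for trees of fixed shape. Their \emph{adapters} let two arrays of changing lengths share one array. For bit vectors updated only by flipping bits they reach redundancy $O(n/2^{\log^{0.199}n})$, whereas under edits they get the $O(n(\log\log n)^9/\log^2n)$ quoted above.

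Kuszmaul, Liang and Zhou~\cite{KLZ} store a dynamic set from a polynomial universe with redundancy $n/2^{(\log n)^{1/3-o(1)}}$, in optimal expected time, amortized for updates. They compress a treap, whose shape is a function of the set, and rebuild a subtree when its pivot changes. We take from them the principle of deriving the shape from the contents. Their priorities are hash values of the keys, and a bit in a sequence under edits has no such stable key. Cutting a file according to its local contents is familiar from deduplication~\cite{LBFS}.

\section{Fundamental concepts}\label{sec:concepts}

Until Section~\ref{sec:final} we fix a sufficiently large upper bound $N$ on the length of the sequence. For a small constant $\epsilon>0$, let
\[
\tau=\frac{\log N}{\log\log N},\qquad h=\lceil 3\sqrt\tau\,\rceil,\qquad U=2^{2h},\qquad b=\lfloor\epsilon\log N\rfloor,\qquad L_j=200\,b\,(3/2)^j .
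\]
Let $H$ be the largest integer with $L_H\le 2^h$, and put $S=L_H$. Then $H=O(h)$ and $S=\Theta(2^h)$. We will often use that $h^2=O(\tau)=o(b)$.

The \emph{excess} $e(Y)$ of a bit string $Y$ is its number of ones minus its number of zeros.

\begin{definition}
The \emph{summary} of $Y$ consists of its length, its first and last bits, the number of occurrences of each of the \emph{patterns} $0,1,10,01$, the minimum and maximum excess of a nonempty prefix, and the number of nonempty prefixes that attain the minimum. In the \emph{capped} summary this last number is truncated at $U$.
\end{definition}

The summary of a concatenation follows in constant time from those of its two parts, and likewise for capped summaries. The \emph{primitives} on an interval $[i,j]$ of $Y$ are the following.
\begin{enumerate}
\item[(A)] Return the summary of $Y[i,j]$.
\item[(B)] Find the first, or the last, $x\in[i,j]$ with $e(Y[i,x])\le d$; likewise with $\ge d$.
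\item[(C)] Find the first $x\in[i,j]$ such that $Y[i,x]$ has $q$ occurrences of a given pattern.
\item[(D)] Find the $q$-th position $x\in[i,j]$ that minimizes $e(Y[i,x])$.
\end{enumerate}
We call these the \emph{exact} primitives. In the \emph{capped} primitives, (A) returns the capped summary and (D) requires $q\le U$.

Navarro and Sadakane~\cite[Sections 3 and 4]{NS} reduce each query in the upper part of Table~\ref{tab:ops} to a constant number of the following: rank and select on the four patterns, positions of range minima and maxima of the excess, and searches for the next or previous position with a given excess. The excess moves in unit steps, so such a search is an instance of (B). Thus each of these queries needs $O(1)$ capped primitives. Moreover, the children of a node close exactly at the minima of the interval strictly between its parentheses. So \op{degree}, \op{child} and \op{child\_rank} need $O(1)$ exact primitives.

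The next lemma is their range min-max tree, in the form we need.

\begin{lemma}\label{lem:minmax}
Let $Y$ be the concatenation of the strings at the leaves of a binary tree of height $t$. Suppose that from a node we reach its children and their summaries in constant time. Then a primitive on $Y$ takes $O(t)$ time plus $O(1)$ primitives on leaves. Capped primitives need only capped summaries and capped primitives on leaves.
\end{lemma}

\begin{proof}
The interval splits into $O(t)$ whole subtrees and at most two parts of leaves. Combining their summaries answers (A). For (B), (C) and (D), a scan of these summaries finds the part that holds the answer, and the value of $d$ or $q$ relative to that part. A pattern that crosses a border is detected from the first and last bits. If the part is a subtree, we choose between its children in the same way until we reach a leaf.
\end{proof}

\section{A data structure for short sequences}\label{sec:small}

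We say that a string $Y$ \emph{fits} level $j$ if $L_j/8\le|Y|\le L_j$. In this section we maintain a string that fits level $H$ at all times, with only $O(\log N)$ bits of redundancy. Positions start at $0$, and a cut at $p$ leaves $p$ bits on its left.

\subsection{Parsing by markers}

For each level $1\le j\le H$, write $L=L_{j-1}$ and define the following.
\begin{itemize}
\item The \emph{window} $W_j$ is the set of integers in $[L/2,5L/8]$.
\item The \emph{marker} $\mu_j$ is a uniformly random string of $\ell_j=\lfloor\log(L/(100b))\rfloor$ bits. Note that $1\le\ell_j\le h$ and $100b/L\le 2^{-\ell_j}\le 200b/L$.
\item The \emph{threshold} $\theta_j$ is $\lceil 3L/4\rceil$ plus a uniformly random number of $\lfloor\log(L/8)\rfloor$ bits. It lies in $[3L/4,L]$ and takes each value with probability at most $16/L$.
\end{itemize}
All these choices are independent. Together they form the \emph{seed}, which has $O(h^2)$ bits.

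\begin{definition}
Let $Y$ fit level $j\ge1$. Its \emph{type} is \emph{short} if $|Y|\le\theta_j$. Otherwise it is \emph{anchored} if an occurrence of $\mu_j$ starts in $W_j$, and \emph{free} if none does. An anchored string has one \emph{legal cut}, at the start of the first such occurrence. In a free string every cut in $W_j$ is legal.

A level-$0$ \emph{parse} of $Y$ is a leaf holding $Y$. A level-$j$ parse of a short string is a node whose only child is a level-$(j-1)$ parse of the same string. A level-$j$ parse of any other string is a node with a legal cut, whose two children are level-$(j-1)$ parses of the two sides.
\end{definition}

The children always fit level $j-1$. This is clear for a short string and for a left side. A right side has length between $3L/4-5L/8=L/8$ and $3L/2-L/2=L$. Thus every fitting string has a parse, and a level-$j$ parse has at most $8L_j/L_i$ nodes of level $i$, hence $O(L_j/b)$ nodes in total. The \emph{default parse} cuts each free string at $\lfloor 9L/16\rfloor$, the middle of its window.

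\begin{lemma}\label{lem:free}
For every seed and every fitting length $s>\theta_j$, at most a $2^{-b}$ fraction of the strings of length $s$ are free at level $j$.
\end{lemma}

\begin{proof}
Write $\ell=\ell_j$. In a uniformly random string of $2\ell$ bits, let $Z$ count the occurrences of $\mu_j$ that start in the first $\ell$ positions. Then $\mathbb{E}Z=\ell2^{-\ell}$. Two occurrences at distance $d<\ell$ determine $\ell+d$ bits, so
\[
\mathbb{E}Z^2\le\ell2^{-\ell}\Bigl(1+2\sum_{d\ge1}2^{-d}\Bigr)=3\ell2^{-\ell}.
\]
Hence $\Pr[Z>0]\ge(\mathbb{E}Z)^2/\mathbb{E}Z^2\ge\ell2^{-\ell}/3$. Since $\ell=o(L)$, the window contains at least $L/(20\ell)$ disjoint stretches of $2\ell$ positions. A random string is therefore free with probability at most $\exp(-L2^{-\ell}/60)\le\exp(-100b/60)\le2^{-b}$.
\end{proof}

\subsection{Updating the parse}

We start from the default parse. An edit follows a path from the root to a leaf; an insertion exactly at a cut goes to the right. When the edit goes to the left of a cut, the cut moves by one with the text. For each edit and each level $j\ge1$ we toss a fresh coin that shows heads with probability $2^{-\ell_j}$.

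We inspect the path from the top. A node \emph{fires} if its type has changed, if its cut is no longer legal, or if the coin of its level shows heads. A leaf always fires. At the first node that fires we stop, and replace its subtree by the default parse of its new string. That string fits its level, because the nodes above are legal. The result is again a parse.

The coins are there to recenter free cuts before they drift out of the window, since we have no room for a counter in each node.

\begin{lemma}\label{lem:stable}
Fix the initial string and the sequence of edits. For each edit and each $j\ge1$, the probability that the edit stops at level $j$ is $O(hb/L_j)$.
\end{lemma}

\begin{proof}
Condition on the markers, thresholds and coins of all levels above $j$. These determine the evolution of the parse above level $j$. So they also determine the strings of the level-$j$ nodes, the times at which those nodes are created, and the edits that reach them. The marker, threshold and coins of level $j$ keep their original distribution.

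Suppose the edit reaches a level-$j$ node $v$ and changes its string from $Y$ to $Y'$. Both strings are now fixed. With $\ell=\ell_j$ and $L=L_{j-1}$, consider four events.
\begin{enumerate}
\item The current coin of level $j$ shows heads. This has probability $2^{-\ell}$.
\item $\theta_j=\min(|Y|,|Y'|)$. This has probability at most $16/L\le2^{-\ell}$.
\item In $Y$ or $Y'$, an occurrence of $\mu_j$ starts within distance $\ell+1$ of the edit, or within distance $1$ of an end of $W_j$. There are $O(\ell)$ such positions, so this has probability $O(\ell2^{-\ell})$.
\item At least $\lceil L/20\rceil$ earlier edits have reached $v$ since its creation, and the level-$j$ coins of the last $\lceil L/20\rceil$ of them all showed tails. This has probability at most $\exp(-2^{-\ell}L/20)\le e^{-5b}\le2^{-\ell}$.
\end{enumerate}
We claim that $v$ does not fire if none of them happens. Without event 2, either both strings are short, and we are done, or neither is. Without event 3, the occurrences that start in $W_j$ are the same in $Y$ and $Y'$, up to the shift caused by the edit. So the type is unchanged, and an anchored cut moves with its occurrence and stays legal.

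The remaining case is that $v$ is free and its cut leaves $W_j$. A change of type fires, so $v$ has been free ever since it last fired or was created. At that moment its cut was in the middle of the window. The cut moves by at most one per edit, so more than $L/16-2\ge\lceil L/20\rceil$ earlier edits have reached $v$ since then, and none of them fired at $v$. This implies event 4.

The total probability is $O(\ell2^{-\ell})=O(hb/L_j)$.
\end{proof}

\subsection{Storing two arrays in one}\label{sec:adapter}

A \emph{cell} holds $b$ bits. We need an adapter in the sense of~\cite{LLYZ}, and a simple randomized one suffices. Choose $r$ uniformly in $[0,2^h)$, independently of everything else. For $0\le x\le 2^h$ let
\[
x^{(i)}=\max\bigl(0,\;2^i\lfloor(x+r)/2^i\rfloor-r\bigr),
\]
so that $x=x^{(0)}\ge x^{(1)}\ge\dots\ge x^{(h+1)}=0$. \emph{Segment} $i$ of an array of $x$ cells is the range $[x^{(i+1)},x^{(i)})$. To \emph{interleave} two arrays we write, for $i=h,\dots,0$, segment $i$ of the first and then segment $i$ of the second. No cell is wasted, and the layout depends only on $r$ and the two lengths.

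\begin{lemma}\label{lem:adapter}
For any two given lengths, if one array gains or loses a cell at its end, then the interleaving is restored by rewriting a suffix of $O(h)$ cells in expectation.
\end{lemma}

\begin{proof}
Let the length change between $y-1$ and $y$, and let $2^\kappa$ be the largest power of two that divides $y+r$. For $i>\kappa$ we have $y^{(i)}=(y-1)^{(i)}$, so all segments with index above $\kappa$ stay in place. The others contain fewer than $2^{\kappa+2}$ cells. Finally $\kappa\le h$, and $\Pr[\kappa\ge i]=2^{-i}$ for $i\le h$. Thus $\mathbb{E}\,2^\kappa\le h+1$.
\end{proof}

\subsection{Encoding the parse}

Fix the seed. The \emph{label} of a string consists of its summary, its first and last $h$ bits, and the positions of the first and last occurrence of each of the $H$ markers, if any. All strings in a parse have between $25b>h$ and $S$ bits, so the number of labels is $\Phi=2^{O(h^2)}$.

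The labels of $A$ and $B$ determine the label of $AB$, because an occurrence that crosses the border lies within the stored end bits. If $|A|\in W_j$, they also determine the type of $AB$ at level $j$, and whether $|A|$ is a legal cut. Indeed, the last occurrence of $\mu_j$ in $A$ and the crossing occurrences tell whether one starts in the window before position $|A|$. The first occurrence in $B$ tells whether one starts at $|A|$ or later in the window.

The \emph{code} of a level-$j$ parse of a string of length $s$ consists of an array of
\[
m(s)=\lfloor s/b\rfloor-1
\]
cells and a \emph{level-$j$ spill}. Each spill has an associated label, and hence a length. We define spills and codes by induction on $j$.

\begin{itemize}
\item \emph{Leaves.} For each label of fitting length $s$, list the strings with that label. Divide the list into groups of $2^{bm(s)}$, of which the last may be smaller. The groups are the spills. The code of a string is its group, with its index in the group written in the array.

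\item \emph{Short strings.} For $s\le\theta_j$, the spills and codes are those of level $j-1$.

\item \emph{Other strings.} For $s>\theta_j$, list the ordered pairs of level-$(j-1)$ spills, of lengths $p\in W_j$ and $s-p$, whose labels make $p$ a legal cut. For such a pair let
\[
a=m(s)-m(p)-m(s-p)\in\{1,2\}.
\]
Classify the pairs by $a$ and by the label of the concatenation. Divide each class into groups of $2^{ba}$, of which the last may be smaller. These groups are the spills. The spill of a node is the group that contains the pair of spills of its children. Its array is the interleaving of their arrays, followed by $a$ \emph{own cells} holding the index of the pair in the group.
\end{itemize}

From the spill and the own cells of a node we recover the spills of its children. So a code determines the parse and the string. It remains to bound the number of spills, which is where we pay for rounding and for free cuts.

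\begin{lemma}\label{lem:spills}
For every seed, level and fitting length there are at most $2^{2b+1}$ spills.
\end{lemma}

\begin{proof}
Give each spill of length $s$ the weight $2^{bm(s)-s}$, which lies in $(2^{-2b},2^{-b}]$. For a label $\varphi$ of fitting length $s$, let $\omega_j(\varphi)$ be the total weight of the level-$j$ spills with that label. Let $u(\varphi)$ be the fraction of the strings of length $s$ that have label $\varphi$. Every such string has a code, and a code determines its string, so
\begin{equation}\label{eq:dom}
\omega_j(\varphi)\ge u(\varphi).
\end{equation}
Put $\delta_j=(2\Phi+S)\,2^{-b}(4S)^j$. For $j\le H$ we have $\delta_j=2^{O(h^2)-b}\le1$. We show by induction that the level-$j$ spills of any one length have total weight at most $1+\delta_j$, which implies the lemma.

At level $0$ the full groups weigh at most $1$ together, and there are at most $\Phi$ other groups. For short lengths the bound is inherited from level $j-1$.

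Now let $s>\theta_j$, and weigh a pair by the product of the weights of its spills. This product is $2^{-ba}\,2^{bm(s)-s}$, so a full group weighs exactly as much as its pairs together. At most $2\Phi$ groups are not full. The total weight is therefore at most
\[
2\Phi2^{-b}+\sum_{p\in W_j}\ \sum_{(\alpha,\beta)\text{ legal}}\omega_{j-1}(\alpha)\,\omega_{j-1}(\beta),
\]
where $\alpha$ and $\beta$ are labels of lengths $p$ and $s-p$.

If we replace $\omega_{j-1}$ by $u$, the double sum becomes the average number of legal cuts of a string of length $s$. By Lemma~\ref{lem:free} this is at most $1+S2^{-b}$. By~\eqref{eq:dom}, every difference $\omega_{j-1}(\alpha)\omega_{j-1}(\beta)-u(\alpha)u(\beta)$ is nonnegative. So the effect of the replacement is bounded by summing these differences over all pairs of labels, legal or not. For each $p$ this gives at most $(1+\delta_{j-1})^2-1\le3\delta_{j-1}$. Altogether, the weight is at most
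\[
1+(2\Phi+S)2^{-b}+3S\delta_{j-1}\le1+\delta_j. \qedhere
\]
\end{proof}

A spill thus has a name of $O(b)$ bits. For \emph{every} seed we tabulate the labels of the spills, the concatenation and legality of labels, the encoding and decoding steps, and the primitives on leaves. The tables take $2^{O(b+h^2)}$ time and space. We choose $\epsilon$ so that this is at most $\sqrt N$.

\subsection{Queries and edits}

We store the seed, $r$, and the spill and array of the root.

\paragraph{\em Navigation.}
While descending we keep a \emph{descriptor} of the current node, which lists the lengths, cuts and directions taken at its ancestors. It has $O(h^2)$ bits. Together with $r$, it determines where each cell of the node's array lies in the root's array, so one more table gives this address in constant time. Hence we reach the children of a node, and their summaries, in constant time. By Lemma~\ref{lem:minmax}, an exact primitive takes $O(h)$ time. The string of a level-$j$ node is decoded in $O(L_j/b)$ time.

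\paragraph{\em Construction.}
The default parse at level $j$ is also built in $O(L_j/b)$ time. Divide the string into chunks of $b$ bits. By table lookup, compute for each chunk the $H$-bit mask of the markers that have an occurrence starting in it. Build a complete binary tree on the chunks, storing bitwise ORs of the masks.

Now choose the cuts top-down. The window of a level-$i$ node spans $O(L_i/b)$ chunks. It is covered by two partial chunks, handled by table lookup, and $O(i)$ subtrees of height $O(i)$, found bottom-up. So its first occurrence of $\mu_i$ is found in $O(i)$ time. The total is $\sum_{i\ge1}O(iL_j/L_i)=O(L_j/b)$. The code is then computed bottom-up in constant time per node, and each cell is written directly to its final address.

\paragraph{\em Edits.}
An edit has three steps.
\begin{enumerate}
\item Decode the spills on the path and those of their siblings. Compute the new labels bottom-up. From the labels and the coins find the first node $v$ that fires. Decode its string and apply the edit to it.

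\item Resize the root's array. Then visit the proper ancestors of $v$ from the top, and at each one with two children restore the interleaving for the new lengths.

The invariant is that, when we reach a node, its array has the new length, is addressed through the new descriptor, and agrees with the old array on their common indices. The array has lost at most its last cell, which was an own cell. So the old interleaving is intact, and restoring it establishes the invariant for the child on the path while preserving the array of its sibling.

\item Write the code of the default parse into the array of $v$. Recompute the spills and own cells of its ancestors bottom-up.
\end{enumerate}

By Lemma~\ref{lem:stable}, decoding and rebuilding $v$ take expected time
\[
O(1)+\sum_{j=1}^H O(hb/L_j)\cdot O(L_j/b)=O(h^2).
\]
The parse does not depend on $r$. So Lemma~\ref{lem:adapter} applies at each level, and step 2 also takes expected time $O(h^2)$. In the worst case an edit takes $O(h^2+\sum_j L_j/b)=O(S)$ time. We summarize this section as follows.

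\begin{lemma}\label{lem:block}
A string of length $s\in[S/8,S]$ can be kept in an array of $m(s)$ cells plus $O(\log N)$ bits, using shared tables of size $O(\sqrt N)$. It is built or decoded in $O(S/b)$ time, and exact primitives take $O(h)$ time. In any fixed sequence of edits that keeps the length in this range, each edit takes $O(h^2)=O(\tau)$ expected time and $O(S)$ worst-case time.
\end{lemma}

\section{A data structure for large trees}\label{sec:large}

We divide a long sequence into blocks, each stored by Lemma~\ref{lem:block}, and place a deterministic tree of arity $\Theta(k)$ above them, where $k=\lceil\log^{1/8}N\rceil$. This tree resembles those of~\cite{NS,Tsur}, but it must accept the replacement of a whole block as one update. Let $T=\tau$ in variant 1 and $T=\log N$ in variant 2.

\subsection{Searching within a node}

We represent each number as an old value plus a small correction, as is usual for partial sums~\cite{RRR,PD}.

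\begin{lemma}\label{lem:node}
A vector $z$ of $O(k)$ integers of $O(\log N)$ bits can be preprocessed in $O(k^4)$ time into $O(k)$ words, so that the following take constant time: reading an entry; adding a number to all the entries of an interval; obtaining the bit mask of the minima, or maxima, of an interval; and obtaining the mask of $\{i:z_i\le x\}$ for a given $x$. This holds while the absolute values of the added numbers total at most $U$.
\end{lemma}

\begin{proof}
Keep the initial values $\hat z_i$ in an array and in a fusion node. Pack together the corrections $z_i-\hat z_i$ and all the differences $\hat z_i-\hat z_j$, the latter truncated to $[-4U,4U]$. This takes $O(k^2h)=o(\log N)$ bits and determines the relative order of the $z_i$. So additions, minima and maxima are table lookups.

Given $x$, find the closest $\hat z_j$. If $|x-\hat z_j|>U$, then $z_i\le x$ exactly when $\hat z_i\le x$, and this is determined by the signs of $\hat z_i-\hat z_j$ and $x-\hat z_j$. Otherwise we compare $(\hat z_i-\hat z_j)+(z_i-\hat z_i)$ with $x-\hat z_j$, and the truncation does not affect the outcome. In both cases one lookup gives the mask.
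\end{proof}

\subsection{A tree over the blocks}

\begin{lemma}\label{lem:top}
Consider a nonempty list of $M$ nonempty strings, called \emph{pieces}, each of length at most $S$ and of total length at most $N$. Their summaries can be kept in $O(M+\log^2N)$ words so that a capped primitive on their concatenation takes $O(\tau)$ time plus $O(1)$ primitives on pieces. Inserting, deleting or replacing a piece takes $O(T)$ time. In variant 2, exact primitives take $O(\log N)$ time plus $O(1)$ primitives on pieces. All bounds are worst-case.
\end{lemma}

\begin{proof}
We use a weight-balanced B-tree~\cite{AV} of fixed height $I=\lceil\log_kN\rceil=O(\tau)$, with the pieces at height $0$. The weight of a node is the number of pieces below it. At height $i\ge1$ we keep the weights at most $4.5k^i$, and at least $k^i/2$ unless the node is alone at its height. Thus arities are $O(k)$, and $O(k)$ words per node give the stated space.

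\emph{Queries.} Let the children of a node represent $Y_1,Y_2,\dots$. By Lemma~\ref{lem:node}, the node stores vectors whose $c$-th entries are the length and the four pattern counts of $Y_1\cdots Y_c$, and $e(Y_1\cdots Y_{c-1})$ plus the minimum, respectively maximum, prefix excess of $Y_c$. It also packs into $O(kh)$ bits the end bits and the capped numbers of minima of its children. For any run of consecutive children, masks and table lookups then give in constant time its capped summary, and the child in which (B), (C) or capped (D) ends. An interval splits into $O(I)$ such runs and two parts of pieces, so we proceed as in Lemma~\ref{lem:minmax}.

\emph{Updates.} An update replaces one substring of length at most $S$ by another. Lengths, pattern counts and extreme excesses therefore change by $O(S)$. At each ancestor whose list of children is unchanged, $O(1)$ interval additions of magnitude $O(S)$ repair the vectors, and the new capped summary follows in constant time.

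\emph{Balance.} To \emph{refresh} a node of height $i$, merge it with an adjacent sibling if its weight is below $k^i$. (If it has no sibling, then the bound on its parent's weight shows that it is alone at its height.) If the weight now exceeds $4k^i$, split it as evenly as possible. Then rebuild the vectors of the resulting nodes and of their parent. This takes $O(k^4)=O(\tau)$ time. Each resulting node has weight in $[k^i,4k^i]$, or is lighter and alone at its height.

Each update refreshes its ancestors of heights $1,\dots,24$, bottom-up. The \emph{age} of a higher node is the number of updates below it since it was created or refreshed. The heights above $24$ take turns, one per update, in refreshing their oldest node. Linked lists of nodes of equal age find that node in constant time. By Lemma~\ref{lem:cups}, ages are $O(I\log N)$, which is below $k^i/2$ for $i>24$. This preserves the weight bounds. It also keeps the additions between two rebuilds of a vector within $O(SI\log N)\le U$.

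In variant 2, each node also keeps a balanced binary tree over its children, with exact summaries. Together these form a binary tree of height $O(I\log k)=O(\log N)$, to which Lemma~\ref{lem:minmax} applies.
\end{proof}

\subsection{Splits, merges and memory management}\label{sec:base}

We append $\lceil S\rceil$ dummy zeros to the sequence; initially they form two blocks of nearly equal length. The blocks are the pieces of Lemma~\ref{lem:top}. Each block is created with length in $[S/4,3S/4]$ and \emph{its own fresh random bits}. Its age is the number of edits it has received.

After every $R=\lfloor S/(32\log N)\rfloor$ edits we decode an oldest block, breaking ties deterministically. We join it with a neighbor if it is shorter than $S/4$, halve the result if it is longer than $3S/4$, and create one or two new blocks. By Lemma~\ref{lem:cups}, ages never exceed $R(2+\ln N)\le S/16$. So lengths stay in $[3S/16,13S/16]$, a neighbor always exists, and new blocks have the required lengths. This work takes $O(S/b+T)=O(R)$ time.

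The arrays of the blocks are stored in pages of $g=2^{\lfloor h/2\rfloor}$ cells, as in~\cite{BCDMS,LLYZ}. Each block has a page table of $O(\sqrt S)$ words, and leaves the first $r\bmod g$ cells of its first page unused. An edit therefore changes its number of pages with probability at most $1/g$. All pages are kept contiguous, each with a pointer back to its table entry, and a freed page is overwritten by the last one. We charge $O(g)$ time whenever the number of pages changes, which adds $O(1)$ to the expected time of an edit.

All other records, and the tables, lie in a preallocated area of $O(N/\sqrt S)$ words. This area and the pages after it form one resizable array. We call the result the \emph{base structure}. For a string $X$ it takes
\begin{equation}\label{eq:space}
|X|+O(N\log N/\sqrt S)=|X|+O(N/2^{\sqrt\tau})
\end{equation}
bits, and every edit takes $O(S)$ time. Long groups of edits are almost surely much cheaper.

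\begin{lemma}\label{lem:conc}
Let $Q=\lceil S^4\rceil$. There is a constant $C$ such that, in any fixed sequence of edits, any given $Q$ consecutive edits take total time at most $CTQ$ with probability $1-e^{-\Omega(S)}$.
\end{lemma}

\begin{proof}
The tree over the blocks and the scheduled rebuilding always take $O(TQ)$ time. The remaining work takes place within blocks. Which blocks are created, with which contents, and which edits they receive, does not depend on any random bits.

Suppose block $\beta$ receives $t_\beta\le S$ of the $Q$ edits, and let $Z_\beta$ be the time charged to them. The variables $Z_\beta$ are independent. By Lemma~\ref{lem:block}, $\mathbb{E}Z_\beta=O(\tau t_\beta)$ and $0\le Z_\beta\le cSt_\beta$ for a constant $c$. Since $\sum_\beta(cSt_\beta)^2\le c^2S^3Q$, Hoeffding's inequality shows that $\sum_\beta Z_\beta$ exceeds its mean by $Q$ with probability at most $\exp(-2Q/(c^2S^3))$.
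\end{proof}

\subsection{Running edits in the background}

We put incoming edits in a first-in first-out queue. A background process applies them to the base structure, and it is given $\Theta(T)$ steps on each arrival. If the queue exceeds $2Q$ edits, we run the process until the oldest is complete, in $O(S)$ time.

Divide the edits into consecutive groups of $Q$. If all groups satisfy the bound of Lemma~\ref{lem:conc}, then by induction each group is complete by the time the next has fully arrived, and the queue never overflows. Over $O(N)$ edits this fails with probability $O(N)e^{-\Omega(S)}=N^{-\omega(1)}$.

Let $X$ be the string after the last completed edit, and let $P$ be the current string. We must still answer queries on $P$.

\paragraph{\em Queries on $X$.}
Before the edit in progress first overwrites a word, it saves the old value in a log. Queries look in the log first, and so they see $X$. The log has $O(S)$ entries, with addresses in a range of size $O(N)$. We keep it in a two-level table of fan-out $O(\sqrt N)$, whose second-level arrays come from a pool of $O(S)$ cleared arrays. This gives constant access time in $O(S\sqrt N)$ words. After the edit is complete, the background process erases the log entry by entry and releases any memory the edit freed. This increases its work by a constant factor.

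\paragraph{\em Queries on $P$.}
Consider, in sequence order, all the bits that belong to $X$ or are inserted by a queued edit. Call a bit \emph{touched} if a queued edit inserts or deletes it. The touched bits and the maximal runs of untouched bits form a list of $O(Q)$ items. We store these at the leaves of an AVL tree, of height $O(\log Q)=O(h)$. Each node records how many bits its items contribute to $X$, and the summary of what they contribute to $P$. The summaries are capped in variant 1. Each queued edit points to its bit.

A run is a substring of $X$ whose position follows from the first of these fields. So by Lemma~\ref{lem:minmax}, a primitive on $P$ takes $O(h)$ time plus $O(1)$ primitives on $X$.

An arriving edit creates or changes one touched bit and splits at most one run. The summaries of the two parts are obtained from $X$ in $O(T)$ time. A completed edit changes the contribution of its bit to $X$. If no other queued edit refers to that bit, the bit is removed or becomes untouched, and adjacent runs are merged. This takes $O(h)$ time, and is done at the moment the queries switch to the new $X$.

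The log, the queue and the AVL tree fit in the redundancy of~\eqref{eq:space}. So does the difference between $|X|$ and $|P|$.

\subsection{The final result}\label{sec:final}

\paragraph{\em Changing the size.}
We remove the fixed bound $N$ by moving a border through the sequence, following M\"akinen and Navarro~\cite{MN}. Sequences below a constant length are stored plainly. A \emph{phase} starts with the whole sequence, of length $n_0$, in one structure, and lasts $\lceil n_0/4\rceil$ edits.

In the first half of the phase we initialize an empty structure with $N=2n_0$, and dismantle the one emptied in the previous phase. This takes $o(N)$ time, hence $O(1)$ per edit. In the second half, each edit also moves up to $16$ bits from the front of the old structure to the end of the new one, which suffices to empty the old one. At all times the sequence is the concatenation of two parts, and primitives are combined as in Lemma~\ref{lem:minmax}, using the smaller of the two caps.

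A structure holds data during two phases. In that period the length of the sequence stays between $n_0/2$ and $1.6n_0$. So $N$ bounds the length including the dummy bits, and is within a constant factor of it. The structure receives $O(N)$ edits, all independent of its random bits. Adding~\eqref{eq:space} over the structures in use gives the claimed space. An edit takes $O(T)$ time except with probability $N^{-\omega(1)}$, and always $O(S)=N^{o(1)}$ time, so also $O(T)$ time in expectation.

This proves Corollary~\ref{cor:bits}. By Section~\ref{sec:concepts} it also gives the upper part of Table~\ref{tab:ops}, the updates, and \op{child} and \op{child\_rank} in variant 2.

\paragraph{\em Children in variant 1.}
One capped primitive (D) skips $U\ge2^{\sqrt\tau}$ children of a node, and capped (A) counts the remaining ones once there are fewer than $U$. Thus \op{degree}, \op{child} and \op{child\_rank} take $O(1+q/2^{\sqrt\tau})$ capped primitives.

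\paragraph{\em Degrees in variant 2.}
We follow Tsur~\cite{Tsur} in storing large degrees explicitly. Each structure marks those of its opening parentheses whose node has degree at least its own value of $S$. There are $O(N/S)$ marks. The degree of an unmarked node is below both caps, so capped (A) returns it in $O(\tau)$ time.

The bit vector of marks is kept in a second instance of Lemma~\ref{lem:top}, which is updated immediately. Each $1$ is a piece and carries its degree. The other pieces are runs of at most $S$ zeros, and two adjacent runs are merged if their total length is at most $S$. There are $O(N/S)$ pieces, and an edit of the marks changes $O(1)$ of them. So a stored degree is found in $O(\tau)$ time.

A tree update affects the degrees of at most two nodes. We recompute them with exact (A) in $O(\log N)$ time and adjust the marks. Bits are moved between structures only after both edits of a tree update, and we recompute the mark of each moved parenthesis in the same way. Theorem~\ref{th:main} follows.

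\section{A lower bound for operations on children}\label{sec:lower}

In the partial-sums problem, an array $A[1,M]$ of positive integers is changed by assignments to its entries. Query $\op{sum}(i)$ returns $A[1]+\dots+A[i]$, and $\op{select}(x)$ returns the $i$ with $\op{sum}(i-1)<x\le\op{sum}(i)$.

\begin{lemma}[P\v{a}tra\c{s}cu and Demaine {\cite[Theorem 2.1]{PD}}]\label{lem:PD}
Suppose that cells and assigned values both have $\Theta(\log M)$ bits. Let $t_u$ be the time of an assignment, and $t_q$ the time of either one of the two queries. Then $t_q\log(2+t_u/t_q)=\Omega(\log M)$ and $t_u\log(2+t_q/t_u)=\Omega(\log M)$ in the cell-probe model, even with amortization and Las Vegas randomization.
\end{lemma}

A tree update edits only two bits, but it can change a degree by a polynomial amount. That is enough to simulate an assignment.

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Let $M=\lfloor\sqrt n\rfloor-2$, let the entries of $A$ lie in $[1,M]$, and fix $A[M+1]=1$. Below the root we place $M+1$ consecutive \emph{groups}. Group $i$ has $M$ leaves and one \emph{cover} node, which is the parent of the first $M-A[i]+1$ leaves. The cover and the other leaves are children of the root. So group $i$ contributes exactly $A[i]$ children to the root, and the tree has $(M+1)^2+1<n$ nodes.

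Each group occupies $2M+2$ parentheses whatever $A$ is, so the positions of the groups and of their covers are fixed. The operations are simulated as follows.
\begin{itemize}
\item An assignment to $A[i]$ deletes the cover of group $i$ and inserts a new one, at positions computed from $i$ and the new value.
\item $\op{sum}(i)$ is the number of left siblings of the cover of group $i+1$, which is one \op{child\_rank} query.
\item $\op{select}(x)$ is the group that contains the $x$-th child of the root, which is one \op{child} query.
\item $\op{sum}(i)$ can also be found by inserting a node around groups $1,\dots,i$, asking for its \op{degree}, and deleting it.
\end{itemize}
The initial tree is built only once. Its cost is absorbed by repeating the hard sequence of operations sufficiently often, restoring the changed entries of $A$ in between.

For \op{child} and \op{child\_rank}, Lemma~\ref{lem:PD} now gives the two trade-offs. With \op{degree}, both assignments and sums take $O(t_u+t_q)$ time, so $t_u+t_q=\Omega(\log M)=\Omega(\log n)$.
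\end{proof}

\section{Concluding remarks}\label{sec:concl}

Dynamic ordinal trees can be stored with redundancy below $n/\log^cn$ for every $c$, within the best known operation times. The saving comes from a range min-max tree whose shape is determined by the sequence on almost all inputs, and is left flexible on the others. We have also shown that time $O(\log n/\log\log n)$ cannot be reached for all the operations at once.

The construction is asymptotic, and its tables make it impractical as it stands. We have not treated the attachment and detachment of subtrees considered in~\cite{NS}, and Corollary~\ref{cor:bits} does not compress to the zero-order entropy.

Three questions remain open. First, can the same redundancy be achieved deterministically? An adversary who knows the markers can force our updates to take $2^{\Theta(\sqrt\tau)}$ time. Second, how small can the redundancy be at time $O(\tau)$? Our exponent comes from the $O(h^2)$ cost of an edit and the $O(h^2)$ bits of a label, and we have no matching lower bound. Third, can \op{degree}, \op{child} and \op{child\_rank} take polylogarithmic time on all trees when updates take $O(\tau)$ time? Theorem~\ref{th:lower} does not exclude this.

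\begin{thebibliography}{99}\small

\bibitem{AV} L.~Arge and J.~S. Vitter. Optimal external memory interval management. \emph{SIAM Journal on Computing}, 32(6):1488--1508, 2003.

\bibitem{BCDMS} A.~Brodnik, S.~Carlsson, E.~D. Demaine, J.~I. Munro, and R.~Sedgewick. Resizable arrays in optimal time and space. In \emph{Proc. WADS}, pages 37--48, 1999.

\bibitem{CHLS} H.-L. Chan, W.-K. Hon, T.-W. Lam, and K.~Sadakane. Compressed indexes for dynamic text collections. \emph{ACM Transactions on Algorithms}, 3(2):article 21, 2007.

\bibitem{DS} P.~F. Dietz and D.~D. Sleator. Two algorithms for maintaining order in a list. In \emph{Proc. STOC}, pages 365--372, 1987.

\bibitem{FW} M.~Fredman and D.~Willard. Surpassing the information theoretic bound with fusion trees. \emph{Journal of Computer and System Sciences}, 47(3):424--436, 1993.

\bibitem{KLZ} W.~Kuszmaul, J.~Liang, and R.~Zhou. Succinct dynamic rank/select: Bypassing the tree-structure bottleneck. In \emph{Proc. SODA}, 2026. arXiv:2510.19175.

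\bibitem{LO} C.~Levcopoulos and M.~H. Overmars. A balanced search tree with $O(1)$ worst-case update time. \emph{Acta Informatica}, 26(3):269--277, 1988.

\bibitem{LLYZ} T.~Li, J.~Liang, H.~Yu, and R.~Zhou. Dynamic ``succincter''. In \emph{Proc. FOCS}, 2023. arXiv:2309.12950.

\bibitem{MN} V.~M\"akinen and G.~Navarro. Dynamic entropy-compressed sequences and full-text indexes. \emph{ACM Transactions on Algorithms}, 4(3):article 32, 2008.

\bibitem{LBFS} A.~Muthitacharoen, B.~Chen, and D.~Mazi\`eres. A low-bandwidth network file system. In \emph{Proc. SOSP}, pages 174--187, 2001.

\bibitem{NS} G.~Navarro and K.~Sadakane. Fully functional static and dynamic succinct trees. \emph{ACM Transactions on Algorithms}, 10(3):article 16, 2014. Section and table numbers refer to arXiv:0905.0768.

\bibitem{Pat} M.~P\v{a}tra\c{s}cu. Succincter. In \emph{Proc. FOCS}, pages 305--313, 2008.

\bibitem{PD} M.~P\v{a}tra\c{s}cu and E.~D. Demaine. Logarithmic lower bounds in the cell-probe model. \emph{SIAM Journal on Computing}, 35(4):932--963, 2006.

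\bibitem{PV} M.~P\v{a}tra\c{s}cu and E.~Viola. Cell-probe lower bounds for succinct partial sums. In \emph{Proc. SODA}, pages 117--122, 2010.

\bibitem{RRR} R.~Raman, V.~Raman, and S.~S. Rao. Succinct dynamic data structures. In \emph{Proc. WADS}, pages 426--437, 2001.

\bibitem{Tsur} D.~Tsur. Succinct data structure for dynamic trees with faster queries. arXiv:1805.11255, 2018.

\end{thebibliography}
\end{document}
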